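\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
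\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Kl}{\mathrm{Kl}_{\hat{G}}^{\mu}}
\newcommand{\wP}{\dot{w}_P}

\title[Kloosterman sheaves and Bessel functions]{Kloosterman sheaves and Bessel functions \\ via a single double coset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a quasi-split reductive group over a finite field, with almost simple derived subgroup. Cass--Gu--Zelingher proved that special values of Bessel functions of generic principal series of $G$ are traces of Frobenius on minuscule Kloosterman sheaves. We give a short proof. Once the level condition at $0$ is dropped, the Hecke modifications which define the Kloosterman sheaf form one double coset of the maximal unipotent subgroup, and the theorem follows by averaging over it. The proof needs no geometric crystals, no passage to the adjoint group, and no separate treatment of non-split groups. We also recover the sheaf-theoretic form of the theorem.
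\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An irreducible generic representation of a finite group of Lie type contains a distinguished line, spanned by a Whittaker vector. The matrix coefficient attached to this line is the \emph{Bessel function} of the representation. Its values are exponential sums, and one would like to know which $\ell$-adic sheaves they come from. To fix notation, let $\F$ be a field with $q$ elements, of characteristic $p$, and let $G$ be a connected quasi-split reductive group over $\F$ with almost simple derived subgroup. Choose opposite Borel subgroups $B = TU$ and $B_- = TU_-$ and a pinning, all defined over $\F$. The pinning gives a homomorphism $\phi \colon U \rightarrow \Ga$. We take Whittaker vectors with respect to $\psi \circ \phi$, where $\psi$ is a nontrivial additive character of $\F$.

For $\GL_n$, Zelingher \cite{Zel} expressed the values of Bessel functions at anti-diagonal matrices with two scalar blocks through exterior powers of the Kloosterman sheaves of Deligne and Katz \cite{Del, Katz}. For principal series, Cass--Gu--Zelingher \cite{CGZ} extended this to all $G$, using the Kloosterman sheaves of Heinloth--Ng\^o--Yun \cite{HNY}. The purpose of this paper is to give a simpler proof of their theorem.

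Here is the statement. Identify $\Ql$ with $\mathbb{C}$, where $\ell \neq p$. Let $\chi$ be a character of $T(\F)$, let $\tau$ be the generic irreducible constituent of $\mathrm{Ind}_{B_-(\F)}^{G(\F)}(\chi)$, and let $\J_{\tau,\psi}$ be its Bessel function. Let $\alpha_i$ be a simple root such that the fundamental coweight $\omega_i^\vee$ of $G_\ad$ is minuscule and $\F$-rational. Let $P = LU_P$ be the corresponding maximal parabolic subgroup, and put $d = \dim G/P$. Finally, let $\wP$ be the lift determined by the pinning of $w_P = w_0^P w_0$, where $w_0^P$ and $w_0$ are the longest elements of the Weyl groups of $L$ and $G$.

\begin{theorem}[{\cite[Theorem 1.1]{CGZ}}] \label{mainthm}
Fix a splitting $T \cong Z(G) \times T_\ad$ over $\F$, and let $\mu \colon \Gm \rightarrow T$ be the resulting lift of $\omega_i^\vee$. If $z \in Z(L)(\F)$ has component $z_0$ in $Z(G)(\F)$, then
$$\Kl(\phi, \chi^{-1}; \alpha_i(z)) = \overline{\chi(z_0)} \, (-1)^d q^{d/2} \, \J_{\tau,\psi}(z \wP).$$
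\end{theorem}

On the left is the Frobenius trace at $\alpha_i(z) \in \F^\times$ of the Kloosterman sheaf attached to the representation of the dual group $\hat{G}$ with highest weight $\mu$. We recall this sheaf in Definition \ref{def:Kl}, with exactly the normalization of \cite{CGZ}. There is no restriction on $p$ or on $\chi$.

Bessel functions over finite fields go back to Gelfand--Graev \cite{GG} and S.~I.~Gelfand \cite{Gel}. Their relation with Kloosterman sums is classical for $\GL_2$ \cite{PS}, and for $\GL_n$ and blocks of sizes $1$ and $n-1$ it appears in work of Curtis--Shinoda \cite{CS}. We refer to the introduction of \cite{CGZ} for further history. The proof in \cite{Zel} goes through gamma factors. The proof in \cite{CGZ} first writes the Bessel value as a sum over a geometric crystal of Berenstein--Kazhdan \cite{BK}. It then imports from Lam--Templier \cite[Lemmas 7.4 and 7.8, Proposition 7.9]{LT} an isomorphism between the crystal of the adjoint group and a Hecke correspondence, together with formulas for three maps on it. One of these formulas has to be corrected and then lifted from $G_\ad$ to $G$. Non-split groups are reached by descent, after an inspection of Dynkin diagrams.

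Our proof rests on a symmetry which is visible only after the Hecke correspondence is enlarged. By definition, the Kloosterman trace at $a \in \F^\times$ is a sum over $G$-valued rational functions $g(t)$ subject to conditions at $t = a$, $t = \infty$ and $t = 0$. The last condition says that $g(0) \in B_-$. We drop it, and compensate by extending $\chi$ by zero from $B_-(\F)$ to $G(\F)$. The larger set $H_a$ so obtained is stable under left and right multiplication by $U$, and a comparison of degrees of polynomials shows that
$$H_a = U \, \mu(a-t) \wP \, U$$
(Proposition \ref{prop:coset}). The Kloosterman trace is therefore an average over $U \times U$, and this average is the matrix coefficient $\J_{\tau,\psi}(\mu(a)\wP)$. The whole argument is in Section \ref{sec:proof}; Sections \ref{sec:prelim}--\ref{sec:Kl} recall definitions and standard facts.

The same proposition gives the second theorem of Cass--Gu--Zelingher in a few lines. It concerns the weighted character sheaf $\WC_G^P(\phi,\chi)$ of the geometric crystal, which we recall in Section \ref{sec:WC}. Write $\K_\chi$ for the Kummer sheaf on $T$ with trace function $\chi$.

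\begin{theorem}[{\cite[Theorem 1.2]{CGZ}}] \label{sheafthm}
In the setting of Theorem \ref{mainthm}, on $Z(L) \cong Z(G) \times Z(L_\ad)$ we have
$$\WC_G^P(\phi,\chi) \cong \K_\chi|_{Z(G)} \boxtimes \alpha_i^* \Kl(\phi,\chi^{-1}).$$
\end{theorem}

Our proofs use only definitions from \cite{CGZ} and \cite{LT}, but several ideas come from earlier work. Describing the Hecke correspondence by $G$-valued rational functions is due to Heinloth--Ng\^o--Yun \cite[\S 5.2]{HNY}; see also \cite[\S 3.8]{Yun}. The discovery that in the minuscule case it is a geometric crystal is due to Lam--Templier. Their isomorphism is, in other coordinates, the restriction of Proposition \ref{prop:coset} to the locus $g(0) \in B_-$. What we add is the use of the homogeneous space $H_a$. It reduces the computation of the maps on the Hecke correspondence to one point, it leads to the Bessel function without passing through the crystal, and it makes sense for $G$ itself over $\F$. The argument also gives an identity for every generic representation (Remark \ref{rem:generic}), although we construct no sheaves beyond the principal series.

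\section{Preliminaries on reductive groups} \label{sec:prelim}

Let $k$ be an algebraic closure of $\F$. Roots and the Weyl group $W$ are those of $(G_k, T_k)$. Let $\Delta$ be the set of simple roots and $\theta$ the highest root. The pinning consists of homomorphisms $\SL_2 \rightarrow G_k$, one for each $\beta \in \Delta$, which are permuted by $\mathrm{Gal}(k/\F)$. We denote the images of
$\left(\begin{smallmatrix} 1 & x \\ 0 & 1 \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$
by $u_\beta(x)$ and $\dot{s}_\beta$. For $w \in W$, the lift $\dot{w}$ is the product of the $\dot{s}_\beta$ along any reduced word. We use the following property of these lifts \cite[Proposition 9.3.5]{Spr}:
\begin{equation} \label{eq:Tits}
\dot{w} u_\beta(x) \dot{w}^{-1} = u_{w\beta}(x) \quad \text{whenever } \beta \in \Delta \text{ and } w\beta \in \Delta.
\end{equation}
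The homomorphism $\phi \colon U \rightarrow \Ga$ sends $u_\beta(x)$ to $x$ for $\beta \in \Delta$ and kills the other root groups.

Put $U_L = U \cap L$, so that $U = U_P U_L$. Since $\omega_i^\vee$ is minuscule, $\langle \beta, \mu \rangle$ equals $1$ for the roots $\beta$ of $U_P$ and $0$ for those of $U_L$. The Levi subgroup $L_\ad = L/Z(G)$ of $G_\ad$ has center $\omega_i^\vee(\Gm)$. Thus $Z(L) = Z(G) \times \mu(\Gm)$, and in Theorem \ref{mainthm} we have $z = z_0 \mu(a)$ with $a = \alpha_i(z)$.

\begin{lemma} \label{lem:wP}
The element $\wP$ has the following properties.
\begin{enumerate}
\item We have $\wP^{-1} U_P \wP \subset U_-$ and $w_P^{-1}\alpha_i = -\theta$.
\item If $u \in U_L$, then $\wP^{-1} u \wP \in U$ and $\phi(\wP^{-1} u \wP) = \phi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $w_0^P$ permutes the roots of $U_P$, and $-w_0^P$ permutes the simple roots of $L$. So $w_P^{-1} = w_0 w_0^P$ makes the roots of $U_P$ negative and sends the simple roots of $L$ into $\Delta$. In particular it preserves the heights of the roots of $U_L$. With \eqref{eq:Tits}, this gives (2) and the inclusion in (1).

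The difference $\theta - w_0^P\alpha_i$ is a sum of simple roots and pairs to zero with $\mu$, so it is a sum of simple roots of $L$. Applying $-w_0^P$ shows that the same is true of $\alpha_i - w_0^P\theta$. As $w_0^P\theta$ is a positive root, it must be $\alpha_i$. Hence $w_P^{-1}\alpha_i = w_0\theta = -\theta$.
\end{proof}

Following \cite[Assumption 6.1]{CGZ}, we parametrize the root group of $-\theta$ by
\begin{equation} \label{eq:theta}
u_{-\theta}(x) = \wP^{-1} u_{\alpha_i}(-x) \wP.
\end{equation}
For the remaining roots $\beta$, we let $u_\beta$ be any parametrization of the root group. The Galois group preserves the pinning and fixes $\alpha_i$ and $w_P$. Therefore $\phi$, $\wP$ and $u_{\alpha_i}$ are defined over $\F$, and hence so is $u_{-\theta}$.

\section{Generic representations and Bessel functions} \label{sec:Bessel}

Let $\gamma \colon B_- \rightarrow T$ be the projection. Define $\tilde{\chi} \colon G(\F) \rightarrow \mathbb{C}$ to be $\chi \circ \gamma$ on $B_-(\F)$ and zero elsewhere. The representation $I_\chi = \mathrm{Ind}_{B_-(\F)}^{G(\F)}(\chi)$ consists of the functions $v$ on $G(\F)$ with $v(bx) = \tilde{\chi}(b)v(x)$ for $b \in B_-(\F)$. The group acts by right translation, and it preserves the inner product given by summation over $B_-(\F) \backslash G(\F)$. A \emph{Whittaker vector} is a nonzero vector on which $U(\F)$ acts through $\psi \circ \phi$. One such vector is
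$$v_\chi(x) = \sum_{u \in U(\F)} \tilde{\chi}(xu) \, \psi(-\phi(u)).$$
It is supported on $B_-(\F)U(\F)$ and restricts to $\psi \circ \phi$ on $U(\F)$.

We recall why every Whittaker vector $v \in I_\chi$ is a multiple of $v_\chi$. Let $w \neq 1$ be a Galois-fixed element of $W$. The group $V = U \cap \dot{w}^{-1}U_-\dot{w}$ is a product of root groups, at least one of them simple. So $\phi \colon V \rightarrow \Ga$ is surjective with connected kernel, and $\phi(V(\F)) = \F$ by Lang's theorem. For $u \in V(\F)$ we have $v(\dot{w}) = v(\dot{w}u) = \psi(\phi(u))v(\dot{w})$, whence $v(\dot{w}) = 0$. By the Bruhat decomposition, $v = v(1)v_\chi$.

It follows that $v_\chi$ lies in the unique generic irreducible subrepresentation $\tau \subset I_\chi$. The \emph{Bessel function} of $\tau$ is
$\J_{\tau,\psi}(x) = \langle \tau(x)v_\chi, v_\chi \rangle / \langle v_\chi, v_\chi \rangle$.
Writing out the inner products gives the following standard formula, which is also the first step in the proof of \cite[Theorem 4.5]{CGZ}.

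\begin{lemma} \label{lem:Bessel}
For all $x \in G(\F)$,
$$\J_{\tau,\psi}(x) = \frac{1}{|U(\F)|} \sum_{u_1, u_2 \in U(\F)} \tilde{\chi}(u_1 x u_2) \, \psi(-\phi(u_1) - \phi(u_2)).$$
In particular, $\J_{\tau,\psi}(z_0x) = \chi(z_0)\J_{\tau,\psi}(x)$ for $z_0 \in Z(G)(\F)$.
\end{lemma}

\begin{proof}
For any $v \in I_\chi$ we have $\langle v, v_\chi \rangle = \sum_{u_1 \in U(\F)} v(u_1)\psi(-\phi(u_1))$. For $v = v_\chi$ this is $|U(\F)|$, and for $v = \tau(x)v_\chi$ it is the double sum above.
\end{proof}

\section{Kloosterman sheaves} \label{sec:Kl}

\subsection{Affine Grassmannians}
For a variable $s$, we abbreviate $G(k[\![s]\!])$, $G(k[s])$ and $G(k[s,s^{-1}])$ to $G[\![s]\!]$, $G[s]$ and $G[s^{\pm 1}]$. An element of $G(k(\!(s)\!))$ has \emph{type $\mu$} if it lies in $G[\![s]\!]\mu(s)G[\![s]\!]$. This condition does not depend on the choice of uniformizer. The elements of type $\mu$ modulo $G[\![s]\!]$ form the minuscule Schubert variety $\Gr_\mu$, which is smooth and projective of dimension $d$. Its decomposition into $U$-orbits is well known (cf.~\cite{NP}).

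\begin{lemma} \label{lem:Gr}
Every element of type $\mu$ lies in $U(k)\nu(s)G[\![s]\!]$ for some $\nu \in W\mu$.
\end{lemma}

\begin{proof}
The kernel $G_1$ of $G[\![s]\!] \rightarrow G(k)$ is generated by its intersections with $T$ and the root groups. We have $\mu(s)^{-1}u_\beta(x)\mu(s) = u_\beta(s^{-\langle \beta,\mu \rangle}x)$, where $\langle \beta,\mu \rangle \leq 1$ for all roots and $\langle \beta,\mu \rangle \leq 0$ for negative roots. Hence $B_-(k)G_1$ fixes the coset $\mu(s)G[\![s]\!]$. Now use the Bruhat decomposition $G[\![s]\!] = \bigcup_{w \in W} U(k)\dot{w}B_-(k)G_1$.
\end{proof}

\subsection{Moduli of bundles}
Let $t$ be the coordinate on $\mathbb{P}^1$, and let $I(1) \subset G[\![t^{-1}]\!]$ be the group of elements whose value at $t = \infty$ lies in $U$. As in \cite[\S 4.1.1]{XZ} and \cite{CGZ}, let $I(2) \subset I(1)$ be the normal subgroup for which $I(1)/I(2)$ is the product of the affine simple root groups
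$$\{u_\beta(x)\} \quad (\beta \in \Delta), \qquad \{u_{-\theta}(xt^{-1})\}.$$
It contains $I(1) \cap T[\![t^{-1}]\!]$ and all the other affine root groups in $I(1)$. Adding up the coordinates $x$ gives a homomorphism
$$\Phi \colon I(1) \rightarrow I(1)/I(2) \rightarrow \Ga,$$
which is defined over $\F$ and restricts to $\phi$ on $U$.

Let $\Bun$ be the stack of $G$-bundles on $\mathbb{P}^1$ with a $U_-$-level structure at $0$ and an $I(2)$-level structure at $\infty$. For $b \in T(k)$ and $y \in G(k(\!(t^{-1})\!))$, let $\E(b,y)$ be the bundle which is trivial on $\mathbb{A}^1$, is glued to the disc at $\infty$ by $y$, and has level structures $bU_-$ and $yI(2)$. The $\E(b,y)$ with $(b,y) \in T \times I(1)/I(2)$ form the \emph{open cell} of $\Bun$. The base point for Hecke modifications is $\E_\kappa = \E(1, \mu(t)\wP)$.

\subsection{Kloosterman sheaves}
Let $a \in k^\times$ and put $s = a-t$. An isomorphism $\E(b,y) \rightarrow \E_\kappa$ over $\mathbb{P}^1 \setminus \{a\}$ is an element $\varphi \in G[s^{\pm 1}]$ which matches the level structures:
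\begin{equation} \label{eq:level}
\varphi(0) \, b \in U_-, \qquad \varphi \, y \in \mu(t)\wP I(2).
\end{equation}
Here and below, $\varphi(0)$ denotes the value at $t = 0$. The Hecke correspondence $\Hk^\circ_\mu$ classifies the tuples $(a,b,y,\varphi)$ such that $(b,y) \in T \times I(1)/I(2)$, and $\varphi$ has type $\mu$ and satisfies \eqref{eq:level}. It is a smooth variety over $\F$, open in $\Gr_\mu \times \Gm$. We write $\pr$, $f_T$ and $f_I$ for the maps which record $a$, $b$ and $y$. Let $\AS_\psi$ be the Artin--Schreier sheaf on $\Ga$ with trace function $\psi$.

\begin{definition} \label{def:Kl}
The \emph{Kloosterman sheaf} attached to $\mu$ is
$$\Kl(\phi,\chi) = R\pr_! \big( (\mu(-1)f_T)^*\K_\chi \otimes (\Phi \circ f_I)^*\AS_\psi \big)(\tfrac{d}{2})[d].$$
Its trace of Frobenius at $a \in \F^\times$ is denoted by $\Kl(\phi,\chi;a)$.
\end{definition}

By \cite[Theorem 1]{HNY} this complex is a local system in degree zero. We will not need this.

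\begin{remark}
Definition \ref{def:Kl} is \cite[Definition 6.5]{CGZ} for the coweight $\mu$, since the intersection complex of $\Gr_\mu$ is $\Ql(\frac{d}{2})[d]$. For non-split $G$ it is the definition in \cite[\S 8]{CGZ}. For the reader comparing signs, that paper labels a point over $a$ by a loop $h$ with $h|_{t=\infty} = 1$ and $h|_{t=0} = \wP^{-1}b_-u$, where $b_- \in B_-$ and $u \in U$. The corresponding isomorphism is $\varphi = \mu(t-a)\wP h u^{-1}$. Then \eqref{eq:level} gives $f_T = \mu(-a^{-1})\gamma(b_-)^{-1}$ and $f_I = uh^{-1}I(2)$, which are the maps $f_T$ and $(f_+, f_0)$ of \cite[Remark 6.3]{CGZ}.
\end{remark}

We absorb the sign $\mu(-1)$ by setting $g = \mu(-1)\varphi$ and $\eta = \mu(-t)\wP$. Define
$$H_a = \{ g \in G[s^{\pm 1}] \: \mid \: g \text{ has type } \mu \text{ and } \eta^{-1}g \in I(1) \}, \qquad F(g) = \Phi(\eta^{-1}g).$$
The conditions \eqref{eq:level} now read $g(0) \in \mu(-1)b^{-1}U_-$ and $\eta^{-1}g \in I(2)y^{-1}$. They have a solution $(b,y)$ in the open cell exactly when $g(0) \in B_-$ and $\eta^{-1}g \in I(1)$, and the solution is then unique. Thus
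\begin{equation} \label{eq:Hk}
\begin{gathered}
\Hk^\circ_\mu = \{ (a,g) \: \mid \: g \in H_a, \ g(0) \in B_- \}, \\
\mu(-1)f_T = \gamma(g(0))^{-1}, \qquad \Phi \circ f_I = -F(g).
\end{gathered}
\end{equation}
For $a \in \F^\times$, let $H_a(\F)$ be the set of Galois-fixed elements of $H_a$. Since $\tilde{\chi}$ vanishes outside $B_-(\F)$, the Grothendieck--Lefschetz trace formula \cite{Del} gives
\begin{equation} \label{eq:trace}
\Kl(\phi,\chi^{-1};a) = (-1)^d q^{-d/2} \sum_{g \in H_a(\F)} \tilde{\chi}(g(0)) \, \psi(-F(g)).
\end{equation}

\section{Proof of the main result} \label{sec:proof}

Fix $a \in k^\times$ and keep the notation $s = a-t$. The first lemma reflects the familiar fact that an element of length zero in the extended affine Weyl group, such as $\eta$, permutes the affine simple roots.

\begin{lemma} \label{lem:equiv}
If $g \in H_a$ and $u_1, u_2 \in U(k)$, then $u_1gu_2 \in H_a$ and
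$$F(u_1gu_2) = \phi(u_1) + F(g) + \phi(u_2).$$
\end{lemma}

\begin{proof}
We have $\eta^{-1}u_1gu_2 = (\eta^{-1}u_1\eta)(\eta^{-1}g)u_2$. So it is enough to show that $\eta^{-1}u\eta \in I(1)$ and $\Phi(\eta^{-1}u\eta) = \phi(u)$ for $u \in U(k)$, and we may assume $u = u_\beta(x)$. If $\beta$ is a root of $U_L$, then $\eta^{-1}u\eta = \wP^{-1}u\wP$ and Lemma \ref{lem:wP}(2) applies. If $\beta$ is a root of $U_P$, then
$$\eta^{-1}u\eta = \wP^{-1}u_\beta(-xt^{-1})\wP \in I(1).$$
For $\beta = \alpha_i$ this equals $u_{-\theta}(xt^{-1})$ by \eqref{eq:theta}, so $\Phi$ takes the value $x = \phi(u)$. For $\beta \neq \alpha_i$ we have $w_P^{-1}\beta \neq -\theta$, so $\Phi$ takes the value $0 = \phi(u)$.
\end{proof}

\begin{proposition} \label{prop:coset}
Let $g_a = \mu(a-t)\wP$. Then $H_a = U(k)g_aU(k)$ and $F(g_a) = 0$. Each element of $H_a$ has a unique expression $ng_au$ with $n \in U_P(k)$ and $u \in U(k)$.
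\end{proposition}

\begin{proof}
The element $\eta^{-1}g_a = \wP^{-1}\mu(1-at^{-1})\wP$ lies in $I(1) \cap T[\![t^{-1}]\!]$. Hence $g_a \in H_a$ and $F(g_a) = 0$, and $U(k)g_aU(k) \subset H_a$ by Lemma \ref{lem:equiv}.

Conversely, let $g \in H_a$. By Lemmas \ref{lem:Gr} and \ref{lem:equiv}, we may multiply $g$ on the left by an element of $U(k)$ and assume that $g = \nu(s)A$, with $\nu \in W\mu$ and $A \in G[\![s]\!] \cap G[s^{\pm 1}] = G[s]$. Both $g$ and $g_a$ lie in $\eta I(1)$, so $g_a^{-1}g \in I(1)$. In particular,
$$\wP \, g_a^{-1}g = (\nu-\mu)(s) \, A$$
is regular and invertible at $\infty$. Embed $G_k$ in some $\GL_N$ so that $T_k$ is diagonal, and write $(\nu-\mu)(s) = \diag(s^{m_1}, \ldots, s^{m_N})$. Each row of $A$ is a nonzero vector of polynomials in $s$, so regularity at $\infty$ forces $m_j \leq 0$ for all $j$. Since $\det A$ is a nonzero constant, invertibility at $\infty$ forces $\sum_j m_j = 0$. Thus $\nu = \mu$, and the polynomial matrix $A$ is regular at $\infty$, hence constant. We conclude that $g_a^{-1}g \in G(k) \cap I(1) = U(k)$.

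Finally, $g_a^{-1}U_Lg_a \subset U$ and $g_a^{-1}U_Pg_a \subset U_-$ over $k(t)$ by Lemma \ref{lem:wP}. The first inclusion gives the existence of the expression $ng_au$, and the second gives its uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $a = \alpha_i(z)$, so that $z = z_0\mu(a)$. The bijection $(n,u) \mapsto ng_au$ of Proposition \ref{prop:coset} is Galois-equivariant. Hence $H_a(\F)$ is the single orbit of $g_a$ under $U(\F) \times U(\F)$. It has $q^d|U(\F)|$ elements, because $U_P$ is a connected unipotent group of dimension $d$. Moreover $g_a(0) = \mu(a)\wP$ and $F(g_a) = 0$. By Lemmas \ref{lem:equiv} and \ref{lem:Bessel},
\begin{align*}
\sum_{g \in H_a(\F)} \tilde{\chi}(g(0)) \, \psi(-F(g))
&= \frac{q^d|U(\F)|}{|U(\F)|^2} \sum_{u_1,u_2 \in U(\F)} \tilde{\chi}(u_1\mu(a)\wP u_2) \, \psi(-\phi(u_1)-\phi(u_2)) \\
&= q^d \, \J_{\tau,\psi}(\mu(a)\wP) \\
&= q^d \, \overline{\chi(z_0)} \, \J_{\tau,\psi}(z\wP).
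\end{align*}
Substituting this in \eqref{eq:trace} proves the theorem.
\end{proof}

\begin{remark}
Groups for which $T$ has no splitting are covered as in \cite[Remark 7.4]{CGZ}. Suppose that $G \subset G'$ have the same derived subgroup and pinning, and that $G'$ has a splitting; an example is $\SL_n \subset \GL_n$. Extend $\chi$ to a character $\chi'$ of $T'(\F)$. By Lemma \ref{lem:Bessel}, the Bessel function attached to $\chi'$ restricts on $G(\F)$ to the one attached to $\chi$. So Theorem \ref{mainthm} for $G'$ computes $\J_{\tau,\psi}(z\wP)$.
\end{remark}

\begin{remark} \label{rem:generic}
Let $\rho$ be any irreducible generic representation of $G(\F)$, with Whittaker vector $v$. Its Whittaker vectors span a line \cite[Theorem 12.3.4]{DM}, and the orthogonal projection onto this line is $e = |U(\F)|^{-1}\sum_{u \in U(\F)} \psi(-\phi(u))\rho(u)$. For $a \in \F^\times$, the averaging above gives
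$$\sum_{g \in H_a(\F)/U(\F)} \psi(-F(g)) \, \rho(g(0))v = q^d \, e\rho(\mu(a)\wP)v = q^d \, \J_{\rho,\psi}(\mu(a)\wP) \, v.$$
Theorem \ref{mainthm} is the case $v = v_\chi$, with both sides evaluated at $1 \in G(\F)$.
\end{remark}

\section{Weighted character sheaves} \label{sec:WC}

By Lemma \ref{lem:wP} and the open immersion $U_- \times T \times U \rightarrow G$, the map $(n,z,u) \mapsto nz\wP u$ identifies $U_P \times Z(L) \times U$ with the locally closed subvariety $UZ(L)\wP U$ of $G$. The \emph{geometric crystal} of \cite{BK} is the reduced scheme $X = UZ(L)\wP U \cap B_-$. It carries the map $\gamma \colon X \rightarrow T$ and the maps
$$\pi(nz\wP u) = z \in Z(L), \qquad f(nz\wP u) = \phi(n) + \phi(u) \in \Ga.$$
The \emph{weighted character sheaf} of \cite[Definition 5.1]{CGZ} is
$$\WC_G^P(\phi,\chi) = R\pi_!(\gamma^*\K_\chi \otimes f^*\AS_{\psi^{-1}})(\tfrac{d}{2})[d].$$

\begin{proof}[Proof of Theorem \ref{sheafthm}]
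Using \eqref{eq:Hk}, consider the two $\F$-morphisms
\begin{align*}
Z(G) \times \Hk^\circ_\mu &\rightarrow X, & (z_0,a,g) &\mapsto z_0 \, g(0), \\
X &\rightarrow Z(G) \times \Hk^\circ_\mu, & nz_0\mu(a)\wP u &\mapsto (z_0, a, ng_au).
\end{align*}
By Proposition \ref{prop:coset} they are well defined and mutually inverse on $k$-points. Both schemes are reduced and separated, so these are inverse isomorphisms. Identify $Z(L_\ad)$ with $\Gm$ through $\alpha_i$. Then $\pi$ corresponds to $\mathrm{id} \times \pr$, the map $\gamma$ corresponds to $z_0\gamma(g(0))$, and $f$ corresponds to $F(g)$ by Lemma \ref{lem:equiv}. Since $\K_\chi$ and $\AS_\psi$ are multiplicative, \eqref{eq:Hk} shows that $\gamma^*\K_\chi \otimes f^*\AS_{\psi^{-1}}$ corresponds to
$$\K_\chi|_{Z(G)} \boxtimes \big( (\mu(-1)f_T)^*\K_{\chi^{-1}} \otimes (\Phi \circ f_I)^*\AS_\psi \big).$$
The K\"unneth formula for $R(\mathrm{id} \times \pr)_!$ finishes the proof.
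\end{proof}

\section{An example}

The signs can be checked by hand for $G = \GL_2$. Take $\mu(a) = \diag(a,1)$ and $\chi = (\chi_1,\chi_2)$. Then $\wP = \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$, $\eta = \left(\begin{smallmatrix} 0 & t \\ 1 & 0 \end{smallmatrix}\right)$ and $u_{-\theta}(x) = \left(\begin{smallmatrix} 1 & 0 \\ x & 1 \end{smallmatrix}\right)$. The set $H_a$ consists of the matrices
$$g = \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix} \begin{pmatrix} 0 & t-a \\ 1 & 0 \end{pmatrix} \begin{pmatrix} 1 & y \\ 0 & 1 \end{pmatrix} = \begin{pmatrix} x & xy+t-a \\ 1 & y \end{pmatrix}, \qquad x, y \in k,$$
and for these
$$\eta^{-1}g = \begin{pmatrix} 1 & y \\ xt^{-1} & 1+(xy-a)t^{-1} \end{pmatrix}, \qquad F(g) = x+y.$$
The condition $g(0) \in B_-$ cuts the hyperbola $xy = a$ out of the plane $H_a$. We obtain the classical twisted Kloosterman sum:
$$\Kl(\phi,\chi^{-1};a) = -q^{-1/2} \sum_{\substack{x,y \in \F \\ xy=a}} \chi_1(x)\chi_2(y)\psi(-x-y) = -q^{1/2} \, \J_{\tau,\psi}\begin{pmatrix} 0 & -a \\ 1 & 0 \end{pmatrix}.$$

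\begin{thebibliography}{HNY13}

\bibitem[BK07]{BK}
A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals. II. From unipotent bicrystals to crystal bases}, in Quantum groups, Contemp. Math. 433, Amer. Math. Soc., 2007, 13--88.

\bibitem[CGZ26]{CGZ}
R.~Cass, M.~Gu and E.~Zelingher, \emph{Kloosterman sheaves and Bessel functions for generic principal series of finite groups}, arXiv:2608.24836, 2026.

\bibitem[CS04]{CS}
C.~W.~Curtis and K.~Shinoda, \emph{Zeta functions and functional equations associated with the components of the Gelfand--Graev representations of a finite reductive group}, Adv. Stud. Pure Math. 40, Math. Soc. Japan, 2004, 121--139.

\bibitem[Del77]{Del}
P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac{1}{2}$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[DM20]{DM}
F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, second edition, London Math. Soc. Student Texts 95, Cambridge Univ. Press, 2020.

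\bibitem[Gel70]{Gel}
S.~I.~Gelfand, \emph{Representations of the full linear group over a finite field}, Math. USSR Sb. 12 (1970), 13--39.

\bibitem[GG62]{GG}
I.~M.~Gelfand and M.~I.~Graev, \emph{Categories of group representations and the classification problem of irreducible representations}, Dokl. Akad. Nauk SSSR 146 (1962), 757--760.

\bibitem[HNY13]{HNY}
J.~Heinloth, B.~C.~Ng\^o and Z.~Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. (2) 177 (2013), 241--310.

\bibitem[Kat88]{Katz}
N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton Univ. Press, 1988.

\bibitem[LT24]{LT}
T.~Lam and N.~Templier, \emph{The mirror conjecture for minuscule flag varieties}, Duke Math. J. 173 (2024), 75--175.

\bibitem[NP01]{NP}
B.~C.~Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure affines et formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. 10 (2001), 515--547.

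\bibitem[PS83]{PS}
I.~Piatetski-Shapiro, \emph{Complex representations of $\GL(2,K)$ for finite fields $K$}, Contemp. Math. 16, Amer. Math. Soc., 1983.

\bibitem[Spr98]{Spr}
T.~A.~Springer, \emph{Linear algebraic groups}, second edition, Progr. Math. 9, Birkh\"auser, 1998.

\bibitem[XZ22]{XZ}
D.~Xu and X.~Zhu, \emph{Bessel $F$-isocrystals for reductive groups}, Invent. Math. 227 (2022), 997--1092.

\bibitem[Yun14]{Yun}
Z.~Yun, \emph{Epipelagic representations and rigid local systems}, arXiv:1401.7647, 2014.

\bibitem[Zel23]{Zel}
E.~Zelingher, \emph{On values of the Bessel function for generic representations of finite general linear groups}, Adv. Math. 434 (2023), Paper No. 109314.

\end{thebibliography}

\end{document}
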